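\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\hd}{\widehat\delta}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Optimal bounds on reducing subspaces]
{Optimal a posteriori bounds on the reducing subspaces of a $J$-self-adjoint operator}
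\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=A+V$ be a bounded off-diagonal $J$-self-adjoint perturbation of a self-adjoint operator $A$, and let $\Theta$ be the operator angle between maximal uniformly positive reducing subspaces of $A$ and $L$. If the two spectral sets of $L$ are at distance $\hd$, we prove that $\|\tan\Theta\|\le\tanh(\pi\|V\|/2\hd)$, however these sets interlace. Equality occurs for every value of $\|V\|/\hd$, and the estimate extends to all Ky Fan norms. If only the distance $\delta$ between a perturbed and an unperturbed spectral set is known, we prove that $\|\tan\Theta\|\le\sqrt{\|V\|/\delta}$. This identifies $\|V\|<\delta$ as the exact range in which a non-trivial bound exists. For $\|V\|\le\delta\ln2/\pi$ we show that the optimal bound is $\tanh(\pi\|V\|/2\delta)$. These results strengthen both main theorems of Albeverio, Motovilov, and Tretter.
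\end{abstract}

\maketitle

\section{Introduction}

Let $\fH=\fH_0\oplus\fH_1$ be a Hilbert space, made into a Krein space by the involution $J=I\oplus(-I)$. We study the $J$-self-adjoint operator
\begin{equation}\label{L}
L=A+V,\qquad
A=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\qquad
V=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix},
\end{equation}
where $A_0$ and $A_1$ are self-adjoint, possibly unbounded, and $B$ is bounded.

As in \cite{AMT}, the standing assumption is that $L$ has a maximal uniformly positive reducing subspace $\fH_0'$. Such a subspace is the graph of a strong solution $K\colon\fH_0\to\fH_1$ to the Riccati equation
\begin{equation}\label{Ric}
KA_0-A_1K+KBK=-B^*,\qquad \|K\|<1 .
\end{equation}
The graph $\fH_1'$ of $K^*$ is then a maximal uniformly negative reducing subspace. The operator angles $\Theta_j$ between $\fH_j$ and $\fH_j'$ are determined by
\begin{equation}\label{tan}
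\tan\Theta_0=|K|,\qquad \tan\Theta_1=|K^*| .
\end{equation}
Put $\sigma_j=\spec(A_j)$, $\sigma_j'=\spec(L|_{\fH_j'})$, and
\[
\hd=\dist(\sigma_0',\sigma_1'),\qquad
\delta=\max_{i=0,1}\dist(\sigma_i,\sigma_{1-i}').
\]
A bound on $\Theta_j$ is called \emph{completely a posteriori} if it involves $\hd$, and \emph{semi-a posteriori} if it involves $\delta$.

A priori bounds, which involve $\dist(\sigma_0,\sigma_1)$, were obtained by Albeverio, Motovilov, and Shkalikov \cite{AMS}. Bounds of the other two kinds, analogous to the Davis--Kahan theorems \cite{DK}, are due to Albeverio, Motovilov, and Tretter. For spectral sets in arbitrary mutual position they read as follows.

\begin{theorem}[\cite{AMT}, Theorems 1.2\,(i) and 1.3\,(i)]\label{Told}
For $j=0,1$,
\[
\|\tan\Theta_j\|\le\frac\pi2\frac{\|V\|}{\delta}\quad\text{if }\delta>0,
\qquad
\|\tan\Theta_j\|\le\frac\pi2\frac{\|V\|}{\hd}\quad\text{if }\hd>0 .
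\]
\end{theorem}

Sharp bounds are given in \cite{AMT} when one spectral set lies in a gap of the other. In general position we know of no later improvement of Theorem~\ref{Told}. Related work deals with unconditional bases of spectral subspaces \cite{MS} and with symmetric norms of angles under self-adjoint perturbations \cite{BM}.

Since $\|K\|<1$, Theorem~\ref{Told} gives no information once $\|V\|$ reaches $2/\pi$ times the relevant distance. Our first result is the best possible completely a posteriori bound. It is non-trivial for perturbations of every size. We write $\|T\|_{(n)}$ for the Ky Fan norm of a bounded operator $T$, that is, the sum of its first $n$ singular numbers.

\begin{theorem}\label{Tpost}
Assume that $\hd>0$, and let $j=0,1$.
\begin{enumerate}
\item[(i)] For any mutual position of $\sigma_0'$ and $\sigma_1'$,
\begin{equation}\label{post}
\|\tan\Theta_j\|\le\tanh\Bigl(\frac\pi2\frac{\|V\|}{\hd}\Bigr).
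\end{equation}
More generally,
\begin{equation}\label{postn}
\|\arctanh(\tan\Theta_j)\|_{(n)}\le\frac{\pi}{2\hd}\,\|B\|_{(n)},\qquad n\in\bbN .
\end{equation}
Moreover, $\sup_{t\in\bbR}\|e^{itL}\|\le\exp(\pi\|V\|/\hd)$. For any prescribed values of $\|V\|$ and $\hd$ there is an operator $L$ for which all these inequalities are equalities.
\item[(ii)] If $\conv(\sigma_0')\cap\conv(\sigma_1')=\emptyset$, then $\|\tan2\Theta_j\|\le2\|V\|/\hd$.
\end{enumerate}
\end{theorem}

Part (ii) was proved in \cite[Theorem 1.3\,(iii)]{AMT} for bounded $L$; what is new is that $L$ may be unbounded. It also makes the boundedness hypothesis in \cite[Theorem 1.3\,(ii)]{AMT} unnecessary, because an unbounded set can only lie in an infinite gap.

Our second result concerns the semi-a posteriori problem.

\begin{theorem}\label{Tsemi}
Assume that $\delta>0$. Put $\eta=\|V\|/\delta$ and $\eta_0=(\ln2)/\pi\approx0.2206$, and let $j=0,1$.
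\begin{enumerate}
\item[(i)] If $\eta<1$, then
\begin{equation}\label{sqrt}
\|\tan\Theta_j\|\le\sqrt\eta .
\end{equation}
The range is exact: the condition $\eta\le1$ implies no uniform bound smaller than $1$.
\item[(ii)] If $\eta\le\eta_0$, then
\begin{equation}\label{semitanh}
\|\tan\Theta_j\|\le\tanh\frac{\pi\eta}2 ,
\end{equation}
and equality occurs for every such $\eta$.
\item[(iii)] If $\eta_0\le\eta\le1/2$, then
\[
\|\tan\Theta_j\|\le\min\Bigl\{\frac{\pi\eta}{3\ln2},\ \frac{2\eta}{\sqrt{1+4\eta^2}}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

For every $\eta\in(0,1)$ the resulting bound is strictly smaller than $\min\{1,\pi\eta/2\}$. We do not determine the optimal semi-a posteriori bound for $\eta_0<\eta<1$. We do show that \eqref{semitanh} fails in part of that interval, so the two problems have different answers (Remark~\ref{Ropen}).

Section~\ref{Sprel} collects known facts on Riccati and Sylvester equations. Section~\ref{SK} contains the estimates for $K$ and the extremal examples. Theorems~\ref{Tpost} and~\ref{Tsemi} are deduced in Section~\ref{Sproofs}. In Section~\ref{Sapr} the same method yields the optimal a priori bound for small perturbations.

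\section{Preliminaries}\label{Sprel}

Let $H_0$ and $H_1$ be self-adjoint operators on $\fH_0$ and $\fH_1$. For bounded $X,Y\colon\fH_0\to\fH_1$, the Sylvester equation
\begin{equation}\label{Syl}
XH_0-H_1X=Y
\end{equation}
is always meant in the strong sense: $X$ maps $\Dom(H_0)$ into $\Dom(H_1)$, and \eqref{Syl} holds on $\Dom(H_0)$. Equation \eqref{Ric} is understood likewise. The next statement combines \cite[Theorem 5.2]{AMS} with \cite[Lemma 2.16 and the proof of Theorem 3.1]{AMT}.

\begin{theorem}[\cite{AMS,AMT}]\label{Tdiag}
Let $K$ satisfy \eqref{Ric}, and put $D_0=(I-K^*K)^{1/2}$ and $D_1=(I-KK^*)^{1/2}$. The operators
\[
\Lambda_0=D_0(A_0+BK)D_0^{-1},\qquad \Lambda_1=D_1(A_1-B^*K^*)D_1^{-1}
\]
are self-adjoint, $\spec(\Lambda_j)=\sigma_j'$, and
\begin{equation}\label{sim}
L=T(\Lambda_0\oplus\Lambda_1)T^{-1},\qquad
T=\begin{pmatrix}I&K^*\\K&I\end{pmatrix}(D_0\oplus D_1)^{-1}.
\end{equation}
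The operators $K$ and $X=KD_0^{-1}$ solve the Sylvester equations
\begin{align}
K\Lambda_0-\Lambda_1K&=-D_1B^*D_0,\label{SylK}\\
X\Lambda_0-A_1X&=-B^*(I+X^*X)^{1/2}.\label{SylX}
\end{align}
\end{theorem}

Note that $\|X\|=\|K\|(1-\|K\|^2)^{-1/2}$ in \eqref{SylX}.

\begin{theorem}[\cite{BDM}; see \cite{AMM} for unbounded coefficients]\label{TSyl}
Suppose that the spectra of $H_0$ and $H_1$ are at distance $\Delta>0$. Then the solution to \eqref{Syl} is unique and equals the weak integral $\int_\bbR e^{-itH_1}Ye^{itH_0}k(t)\,dt$, where $k$ is a scalar function with $\|k\|_{L_1}\le\pi/(2\Delta)$. In particular,
\[
\|X\|_{(n)}\le\frac{\pi}{2\Delta}\|Y\|_{(n)},\qquad n\in\bbN .
\]
\end{theorem}

It is convenient to write \eqref{Syl} as a commutator relation. Put $H=H_0\oplus H_1$. Let $\cC(H)$ be the set of bounded operators $S$ on $\fH$ that leave $\Dom(H)$ invariant and for which $i(SH-HS)$ has a bounded extension, denoted by $\partial S$. Equivalently, the form $(SHx,y)-(Sx,Hy)$ is bounded on $\Dom(H)$. Thus $\cC(H)$ is a $*$-algebra and $\partial$ obeys the Leibniz rule. Since $H$ is closed, $\partial$ is closed in the operator norm. For $S\in\cC(H)$ and $\phi\in\fH$,
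\begin{equation}\label{deriv}
\frac d{dt}(Se^{itH}\phi,e^{itH}\phi)=((\partial S)e^{itH}\phi,e^{itH}\phi).
\end{equation}
For $X\colon\fH_0\to\fH_1$ put
\[
\wt X=\begin{pmatrix}0&X^*\\X&0\end{pmatrix}.
\]
Then $\max\spec(\wt X)=\|X\|$ and $\|\wt X\|_{(2n)}=2\|X\|_{(n)}$. Equation \eqref{Syl} holds if and only if $\wt X\in\cC(H)$ and $\partial\wt X=\wt{iY}$.

\begin{remark}\label{Rround}
Suppose that the spectra of $H_0$ and $H_1$ are at distance at least $1$. For $N\in\bbN$ let $H_j^{(N)}=N^{-1}\lfloor NH_j\rfloor$. These operators differ from $H_j$ by at most $1/N$ in norm, and their spectra lie in $N^{-1}\bbZ$. The two spectra are still at distance at least $1$, since $\lambda-\mu\ge1$ implies $\lfloor N\lambda\rfloor-\lfloor N\mu\rfloor\ge N$.
\end{remark}

\section{Bounds on uniformly contractive solutions to the Riccati equation}\label{SK}

Throughout this section $K$ satisfies \eqref{Ric}, and we use the notation of Theorem~\ref{Tdiag}.

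\subsection{Completely a posteriori bounds}

We apply Theorem~\ref{TSyl} to $\arctanh\wt K$ in place of $\wt K$. The contraction estimate needed for this is a form of the inequality between the geometric and logarithmic operator means \cite{HK}, also known as the exponential metric increasing property \cite{Bh}.

\begin{theorem}\label{TK1}
If $\hd>0$, then $\bigl\|\arctanh|K|\bigr\|_{(n)}\le\dfrac{\pi}{2\hd}\|B\|_{(n)}$ for all $n\in\bbN$.
\end{theorem}

\begin{proof}
Take $H=\Lambda_0\oplus\Lambda_1$ and put
\begin{equation}\label{W}
W=\begin{pmatrix}0&iB\\-iB^*&0\end{pmatrix},\qquad D=D_0\oplus D_1=(I-\wt K^2)^{1/2}.
\end{equation}
By \eqref{SylK} we have $\wt K\in\cC(H)$ and $\partial\wt K=DWD$. If $K=U|K|$ is the polar decomposition and $\Phi=U\arctanh|K|$, then
\[
\wt\Phi=\arctanh\wt K=\sum_{m\ge0}\frac{\wt K^{2m+1}}{2m+1}.
\]
Since $\|K\|<1$ and $\partial$ is closed, $\wt\Phi\in\cC(H)$ and
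\[
\partial\wt\Phi=\sum_{m\ge0}\frac1{2m+1}\sum_{k+l=2m}\wt K^k(\partial\wt K)\wt K^l
=\frac12\int_{-1}^1(I-s\wt K)^{-1}(\partial\wt K)(I-s\wt K)^{-1}ds .
\]
Thus $\partial\wt\Phi=\cE(W)$, where
\[
\cE(Q)=\frac12\int_{-1}^1R_sQR_s\,ds,\qquad R_s=D(I-s\wt K)^{-1}=R_s^* .
\]

For $|z|<1$ one has $\frac12\int_{-1}^1(1-z^2)(1-sz)^{-2}ds=1$. Hence $\frac12\int_{-1}^1R_s^2\,ds=I$, and the Cauchy--Schwarz inequality gives
\[
\frac12\int_{-1}^1\|R_sx\|\,\|R_sy\|\,ds\le\|x\|\,\|y\|,\qquad x,y\in\fH .
\]
It follows that $\cE$ is a contraction both in the operator norm and in the trace norm $\|\cdot\|_1$. Moreover, $\tr(\cE(Q)Q')=\tr(Q\,\cE(Q'))$ for trace class $Q'$, and
\[
\|Q\|_{(n)}=\sup\{|\tr(QQ')|:\ \|Q'\|\le1,\ \|Q'\|_1\le n\}.
\]
So $\cE$ is a contraction in every Ky Fan norm.

Consequently $\Phi\Lambda_0-\Lambda_1\Phi=Y$, where
\[
2\|Y\|_{(n)}=\|\cE(W)\|_{(2n)}\le\|W\|_{(2n)}=2\|B\|_{(n)} .
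\]
Theorem~\ref{TSyl} completes the proof.
\end{proof}

\begin{theorem}\label{TK2}
If $\hd>0$ and $\conv(\sigma_0')\cap\conv(\sigma_1')=\emptyset$, then
\[
\hd\,\|K\|\le\|B\|\,(1-\|K\|^2).
\]
\end{theorem}

\begin{proof}
After replacing $L$ by $\pm L+c$ with $c\in\bbR$, we may assume that $\Lambda_0\le0$ and $\Lambda_1\ge\hd$. For unit vectors $x\in\Dom(\Lambda_0)$, $y\in\Dom(\Lambda_1)$ and $t\ge0$, put
\[
x_t=e^{t\Lambda_0}x,\qquad y_t=e^{-t(\Lambda_1-\hd)}y,\qquad f(t)=\Real(Kx_t,y_t).
\]
Since $\|x_t\|,\|y_t\|\le1$, we have $\|D_0x_t\|^2\le1-\|Kx_t\|^2\le1-f(t)^2$, and likewise $\|D_1y_t\|^2\le1-f(t)^2$. By \eqref{SylK},
\[
f'=\hd f-\Real(B^*D_0x_t,D_1y_t)\ge\hd f-\|B\|(1-f^2).
\]
The right-hand side is an increasing function of $f\ge0$. If $f(0)\ge0$ and the right-hand side were positive at $t=0$, then $f$ would grow at least linearly, which contradicts $|f|\le1$. Hence $\hd f(0)\le\|B\|(1-f(0)^2)$ whenever $f(0)\ge0$. It remains to choose $x$ and $y$ so that $f(0)\to\|K\|$.
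\end{proof}

\subsection{A semi-a posteriori bound in the whole range}

The right-hand side of \eqref{SylX} satisfies $Y^*Y\le\|B\|^2(I+X^*X)$. The argument in \cite{AMT} retains only the resulting bound on $\|Y\|$. To exploit the operator inequality itself we use Loewner matrices \cite{Lo}.

\begin{lemma}\label{Lrho}
Let $\lambda_1,\dots,\lambda_n$ be distinct real numbers and $0<r<1$. There is a real positive semidefinite matrix $(\rho_{jk})$ with $\rho_{jj}\le(1-r)^{-1}$ such that the matrix
\begin{equation}\label{Q}
\Bigl(\bigl[(\lambda_j-\mu)(\lambda_k-\mu)-r^2\bigr]\rho_{jk}-r\Bigr)_{j,k=1}^n
\end{equation}
is positive semidefinite for every $\mu\in\bbR$ with $\min_j|\lambda_j-\mu|\ge1$.
\end{lemma}

\begin{proof}
For finitely many disjoint bounded intervals $(\alpha_l,\beta_l)$ consider
\begin{equation}\label{m}
m(z)=\prod_l\frac{z-\beta_l}{z-\alpha_l}.
\end{equation}
If $\Imag z>0$, then $\arg m(z)$ is the total angle under which the intervals are seen from $z$, so $\Imag m(z)>0$. Therefore $m(z)=1+\sum_lw_l/(\alpha_l-z)$ with $w_l\ge0$. The divided differences
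\[
m[\lambda,\lambda']=\frac{m(\lambda)-m(\lambda')}{\lambda-\lambda'}
=\sum_l\frac{w_l}{(\alpha_l-\lambda)(\alpha_l-\lambda')},
\qquad m[\lambda,\lambda]=m'(\lambda),
\]
thus form a positive semidefinite kernel on $\bbR\setminus\{\alpha_l\}$.

Put $\varepsilon=1-r$, and let $(\alpha_l,\beta_l)$ be the components of the open set $\Omega=\bigcup_j(\lambda_j-\varepsilon,\lambda_j+\varepsilon)$. At $z=\lambda_j$ exactly one factor in \eqref{m} is negative, so $\nu_j:=-m(\lambda_j)>0$. Define
\[
\rho_{jk}=\frac{m[\lambda_j,\lambda_k]}{\nu_j+\nu_k}.
\]
The Cauchy matrix $\bigl((\nu_j+\nu_k)^{-1}\bigr)$ is positive semidefinite. By the Schur product theorem, so is $(\rho_{jk})$. Further,
\[
2\rho_{jj}=-\frac{m'(\lambda_j)}{m(\lambda_j)}
=\sum_l\Bigl(\frac1{\lambda_j-\alpha_l}+\frac1{\beta_l-\lambda_j}\Bigr)\le\frac2\varepsilon .
\]
Indeed, the component containing $\lambda_j$ contributes at most $2/\varepsilon$, and every other term is negative.

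If $\min_j|\lambda_j-\mu|\ge1$, then $(\mu-r,\mu+r)$ does not meet $\Omega$. Hence
\[
m_\mu(z)=m(z)\,\frac{z-\mu-r}{z-\mu+r}
\]
is again of the form \eqref{m}. With $\xi_j=\lambda_j-\mu$, direct computation gives
\[
(\xi_j+r)\,m_\mu[\lambda_j,\lambda_k]\,(\xi_k+r)
=(\xi_j\xi_k-r^2)\,m[\lambda_j,\lambda_k]-r(\nu_j+\nu_k).
\]
The left-hand side is a positive semidefinite matrix. Its Schur product with the Cauchy matrix is \eqref{Q}.
\end{proof}

\begin{theorem}\label{TK3}
Let $X$ solve \eqref{Syl}, where the spectra of $H_0$ and $H_1$ are at distance at least $1$. If $0<r<1$, $c\ge0$, and $Y^*Y\le r^2X^*X+cI$, then
\[
r(1-r)\|X\|^2\le c .
\]
\end{theorem}

\begin{proof}
Replacing $H_j$ by $H_j^{(N)}$ changes $Y$, and hence $c$, by $O(1/N)$. By Remark~\ref{Rround} we may therefore assume that both operators have complete systems of eigenvectors. It then suffices to estimate $\|Xu\|$ for unit vectors $u=u_1+\dots+u_n$, where the $u_j$ are eigenvectors of $H_0$ with distinct eigenvalues $\lambda_j$.

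Let $E_\mu$ be the eigenprojections of $H_1$. By \eqref{Syl}, $E_\mu Yu_j=(\lambda_j-\mu)E_\mu Xu_j$. Pairing the matrix \eqref{Q} with the Gram matrix of the vectors $E_\mu Xu_j$, we obtain
\[
r\|E_\mu Xu\|^2\le\sum_{j,k}\rho_{jk}\bigl[(E_\mu Yu_j,Yu_k)-r^2(E_\mu Xu_j,Xu_k)\bigr].
\]
Now sum over $\mu$. Since $(\rho_{jk})\ge0$ and $cI-Y^*Y+r^2X^*X\ge0$,
\[
r\|Xu\|^2\le\sum_{j,k}\rho_{jk}\bigl((Y^*Y-r^2X^*X)u_j,u_k\bigr)
\le c\sum_j\rho_{jj}\|u_j\|^2\le\frac c{1-r}.\qedhere
\]
\end{proof}

\subsection{The optimal semi-a posteriori bound for small perturbations}

We begin with a nonlinear version of Bohr's inequality. Its proof follows the method of comparison with a periodic extremal function used by H\"ormander \cite{Ho}. The last step is the classical proof of the Sturm--Hurwitz theorem (see, e.g., \cite{EN}).

\begin{lemma}\label{LBohr}
Let $g$ be odd, continuous, and strictly increasing on $[-\ell,\ell]$. Let $\psi\colon\bbR\to[-\ell,\ell]$ have period $2\pi N$, $N\in\bbN$, and Lipschitz constant $w$. If $g\circ\psi$ is orthogonal over a period to $e^{ikt/N}$ for all integers $|k|<N$, then $\psi(0)\le\pi w/2$.
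\end{lemma}

\begin{proof}
Otherwise choose $w'>w$ with $\pi w'/2<\psi(0)$. Let $\chi$ be the $2\pi$-periodic function equal to $w'(\pi/2-|t|)$ on $[-\pi,\pi]$. Since $g(\chi(t+\pi))=-g(\chi(t))$, the function $u=g\circ\psi-g\circ\chi$ is also orthogonal to $e^{ikt/N}$ for $|k|<N$.

The difference $\psi-\chi$ is strictly monotone on each interval $[k\pi,(k+1)\pi]$, and it is positive on $[-\pi,\pi]$. Hence $u$ has at most $2N-2$ zeros per period. Let $t_1,\dots,t_{2l}$, with $0\le l<N$, be those at which it changes sign. The function $\prod_{i=1}^{2l}\sin\frac{t-t_i}{2N}$ is a linear combination of the $e^{ikt/N}$ with $|k|\le l$. Its product with $u$ has constant sign and is not identically zero. This contradicts the orthogonality.
\end{proof}

For $a\in\bbR$ put
\[
G_a(s)=\frac{1+a^2-as+s^2}{\sqrt{1+a^2}} .
\]

\begin{lemma}\label{LG}
If $X$ solves \eqref{Syl} and $Y^*Y\le v^2(I+X^*X)$ with $v\ge0$, then
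\begin{equation}\label{G}
\pm\partial\wt X\le v\,G_a(\wt X)\qquad\text{for all }a\in\bbR .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=x\oplus y$ and $\tau=\sqrt{1+a^2}$. Then
\[
|((\partial\wt X)\phi,\phi)|\le2\|Yx\|\|y\|\le\frac v\tau\bigl(\|x\|^2+\|Xx\|^2+\tau^2\|y\|^2\bigr).
\]
The expression in parentheses equals $\tau(G_a(\wt X)\phi,\phi)-\|X^*y-ax\|^2$.
\end{proof}

Since $G_a$ is not affine, \eqref{G} does not give a differential inequality for the quadratic form of $\wt X$. The next proof removes this obstacle by passing to an odd cubic polynomial in $\wt X$, which is still off-diagonal.

\begin{theorem}\label{TK4}
Let $X$ solve \eqref{Syl}, where the spectra of $H_0$ and $H_1$ are at distance at least $1$. If \eqref{G} holds and $\|X\|^2\le1/8$, then $\|X\|\le\sinh(\pi v/2)$.
\end{theorem}

\begin{proof}
Put $S=\wt X$, $\Sigma=[-8^{-1/2},8^{-1/2}]$, and $h(s)=s-2s^3$. Then $\spec(S)\subset\Sigma$, and $h'\ge1/4$ on $\Sigma$.

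\emph{Step 1: an operator inequality.} Fix $a\in\Sigma$ and write $\tau=\sqrt{1+a^2}$ and $b=h'(a)=1-6a^2$. We claim that
\begin{equation}\label{affine}
\pm\partial h(S)\le v\,\ell_a(S),\qquad
\ell_a(s)=\tau b+\Bigl(\frac a\tau-\frac{12a\tau}b\Bigr)\bigl(h(s)-h(a)\bigr).
\end{equation}
Introduce the following polynomials in $s$:
\[
e=s-a,\qquad p=1-2(s^2+as+a^2),\qquad q=p-b=-2e\,(s+2a).
\]
Then $h(s)-h(a)=ep$, and
\[
1-2(s^2+ss'+s'^2)=\frac{p(s)p(s')-q(s)q(s')}b-2e(s)e(s').
\]
By the Leibniz rule, this identity gives
\[
\partial h(S)=b^{-1}p(S)(\partial S)p(S)-b^{-1}q(S)(\partial S)q(S)-2e(S)(\partial S)e(S).
\]
Applying \eqref{G} to each term, we find
\[
\pm\partial h(S)\le v\,(G_aR)(S),\qquad R=\frac{p^2+q^2}b+2e^2 .
\]
It remains to show that $G_aR\le\ell_a$ on $\Sigma$. Put
\[
M=2p-b=1-6s^2+2e^2,
\]
so that $M\ge1/4$ on $\Sigma$. We have
\[
\tau G_a=\tau^2+se,\qquad R=p+\frac{qM}b+2e^2,\qquad
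\tau\ell_a-\tau^2R=aep+\frac{2\tau^2e^2M}b .
\]
Therefore $b\tau(\ell_a-G_aR)=e^2P$, where
\begin{align*}
P&=2M\bigl(1+(s+a)^2\bigr)-(1-6a^2)(1-2a^2-4as)\\
&=1-8s^2+12a^2-4as-12a^4-24a^3s+2M(s+a)^2 .
\end{align*}
For $a,s\in\Sigma$ we have $12a^4+24a^3s\le\frac92a^2$ and $2M\ge\frac12$. Hence
\[
P\ge1-\tfrac{15}2s^2+8a^2-3as\ge1-\tfrac{249}{32}s^2>0,
\]
which proves \eqref{affine}.

\emph{Step 2: comparison.} Let $H^{(N)}=H_0^{(N)}\oplus H_1^{(N)}$ be as in Remark~\ref{Rround}. For a unit vector $\phi\in\fH$ put
\[
f(t)=\bigl(h(S)e^{itH^{(N)}}\phi,\,e^{itH^{(N)}}\phi\bigr).
\]
This is a $C^1$ function of period $2\pi N$ with values in $h(\Sigma)$. Since $h(S)$ is off-diagonal, its frequencies have the form $\pm(\lambda-\mu)$ with $\lambda\in\spec(H_0^{(N)})$ and $\mu\in\spec(H_1^{(N)})$. None of them lies in $(-1,1)$.

Write $f(t)=h(a(t))$ with $a(t)\in\Sigma$. For fixed $t$, use \eqref{deriv} for $H^{(N)}$ and \eqref{affine} with $a=a(t)$. The second term of $\ell_a$ then contributes zero. Passing from $H$ to $H^{(N)}$ changes $\partial h(S)$ by at most $2\|h(S)\|/N\le1/N$. Thus
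\[
|f'(t)|\le v\sqrt{1+a(t)^2}\;h'(a(t))+1/N .
\]
So $\psi(t)=\arcsinh a(t)$ satisfies $|\psi'|\le v+4/N$. Lemma~\ref{LBohr} with $g=h\circ\sinh$ gives $\psi(0)\le\frac\pi2(v+4/N)$.

The number $a(0)$ does not depend on $N$, so $a(0)\le\sinh(\pi v/2)$. Since $\max\spec(h(S))=h(\|X\|)$, the supremum of $a(0)$ over all $\phi$ is $\|X\|$.
\end{proof}

The following example supplies the cases of equality.

\begin{example}\label{Ex}
Let $\fH_0=\fH_1=L_2(-\pi/2,\pi/2)$. Let $P_\pm=-i\,d/dt$ with the boundary condition $f(\pi/2)=\pm f(-\pi/2)$, so that $\spec(P_+)=2\bbZ$ and $\spec(P_-)=2\bbZ+1$. Take $\kappa>0$ and $0\le\gamma<1$ with
\begin{equation}\label{gk}
\gamma\cos\frac{\pi\gamma}2=\kappa\tanh\frac{\pi\kappa}2\,\sin\frac{\pi\gamma}2,
\end{equation}
and put $v=\sqrt{\gamma^2+\kappa^2}$. Let $A_0=P_+-\gamma$ and $A_1=P_-$. Let $B$ and $K$ be the operators of multiplication by
\[
B(t)=ve^{-i\gamma t},\qquad K(t)=v^{-1}e^{i\gamma t}(\gamma+i\kappa\tanh\kappa t).
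\]
Condition \eqref{gk} means that $K(\pi/2)=-K(-\pi/2)$, so $K$ maps $\Dom(A_0)$ into $\Dom(A_1)$. The Riccati equation reduces to the identity $iK'-\gamma K+BK^2=-\overline B$, which is checked by differentiation. Further,
\[
1-|K(t)|^2=\frac{\kappa^2}{v^2\cosh^2\kappa t},\qquad B(t)K(t)=\gamma+i\kappa\tanh\kappa t .
\]
Hence $\|K\|<1$, $\Lambda_0=P_+$, and $\Lambda_1=P_--\gamma$. In particular, $\|V\|=v$ and $\delta=1$.

(a) For $\gamma=0$ every $\kappa=v>0$ is admissible. Then $\sigma_0=\sigma_0'=2\bbZ$ and $\sigma_1=\sigma_1'=2\bbZ+1$, and $\arctanh|K|$ is multiplication by $v|t|$. Thus
\[
\|K\|=\tanh\frac{\pi v}2,\qquad
\bigl\|\arctanh|K|\bigr\|_{(n)}=\frac{\pi nv}2=\frac\pi2\|B\|_{(n)} .
\]

(b) For $0<\gamma<1$, equation \eqref{gk} determines $\kappa$ uniquely, and
\[
\|K\|=\frac{\gamma}{v\sin(\pi\gamma/2)} .
\]
\end{example}

\section{Proofs of Theorems \ref{Tpost} and \ref{Tsemi}}\label{Sproofs}

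By \eqref{tan}, both operators $\tan\Theta_j$ have the same singular numbers as $K$. Also $\|V\|=\|B\|$.

\begin{proof}[Proof of Theorem \ref{Tpost}]
Inequality \eqref{postn} is Theorem~\ref{TK1}, and \eqref{post} is the case $n=1$. The operator $T$ in \eqref{sim} equals
\[
(I+\wt K)(I-\wt K^2)^{-1/2}=\exp(\arctanh\wt K).
\]
Hence
\[
\|e^{itL}\|\le\|T\|\,\|T^{-1}\|=\exp(2\arctanh\|K\|)\le\exp(\pi\|V\|/\hd).
\]

In Example~\ref{Ex}\,(a) equality holds in \eqref{post} and \eqref{postn}. There one also has $e^{i\pi L}=TJT^{-1}=T^2J$, and this operator has norm $e^{\pi v}$. Multiplying $L$ by a positive constant produces any prescribed positive values of $\|V\|$ and $\hd$. For $V=0$ equality is trivial. This proves (i).

Part (ii) follows from Theorem~\ref{TK2}, because $\|\tan2\Theta_j\|=2\|K\|/(1-\|K\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsemi}]
Interchanging $\fH_0$ and $\fH_1$ if necessary and rescaling, we may assume that $\delta=\dist(\sigma_0',\sigma_1)=1$. Put $k=\|K\|$. By \eqref{SylX}, the operator $X=KD_0^{-1}$ solves \eqref{Syl} with $H_0=\Lambda_0$, $H_1=A_1$, and
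\begin{equation}\label{YY}
Y^*Y\le\eta^2(I+X^*X),\qquad \|X\|^2=\frac{k^2}{1-k^2}.
\end{equation}

Apply Theorem~\ref{TK3} with $c=\eta^2$ and $r=\max\{\eta,1/2\}$. For $1/2\le\eta<1$ it gives $\|X\|^2\le\eta/(1-\eta)$, that is, $k^2\le\eta$. For $\eta\le1/2$ it gives $\|X\|\le2\eta$, so that
\[
k^2\le\frac{4\eta^2}{1+4\eta^2}\le\eta .
\]
This proves \eqref{sqrt} and the second bound in (iii). By \cite[Example 3.5]{AMT}, the value $k=\eta$ occurs for every $\eta<1$. This proves the last assertion of (i).

If $k\le1/3$, then $\|X\|^2\le1/8$, and Lemma~\ref{LG} and Theorem~\ref{TK4} give $k\le\tanh(\pi\eta/2)$.

If $k>1/3$, put $\theta=(\sqrt8\,\|X\|)^{-1}<1$. The function $\theta^2(1+s^2)/(1+\theta^2s^2)$ increases for $s\ge0$ and equals $(3k)^{-2}$ at $s=\|X\|$. So \eqref{YY} implies
\[
(\theta Y)^*(\theta Y)\le\Bigl(\frac\eta{3k}\Bigr)^2\bigl(I+(\theta X)^*(\theta X)\bigr).
\]
Applying Lemma~\ref{LG} and Theorem~\ref{TK4} to $\theta X$, we obtain
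\[
\sinh\frac{\pi\eta_0}2=\frac1{\sqrt8}\le\sinh\frac{\pi\eta}{6k}.
\]
Hence $1/3<k\le\eta/(3\eta_0)$.

The second case thus requires $\eta>\eta_0$, which proves \eqref{semitanh}. Equality occurs in Example~\ref{Ex}\,(a). For $\eta\ge\eta_0$ the bound $k\le\eta/(3\eta_0)$ holds in both cases, and this is the first bound in (iii).
\end{proof}

\begin{remark}\label{Ropen}
Let $F(\eta)$ be the supremum of $\|\tan\Theta_j\|$ over all operators $L$ with $\delta>0$ and $\|V\|\le\eta\delta$. We have shown that
\[
\max\{\eta,\tanh(\pi\eta/2)\}\le F(\eta)\le\sqrt\eta,\qquad 0\le\eta\le1 .
\]
In particular, $(1-\eta)/2\le1-F(\eta)\le1-\eta$, so \eqref{sqrt} has the correct order at the endpoint.

The equality $F(\eta)=\tanh(\pi\eta/2)$, proved for $\eta\le\eta_0$, fails near $\eta=1$, where $\tanh(\pi\eta/2)<\eta$. In fact it fails earlier. Example~\ref{Ex}\,(b) with $\gamma=1/2$ has $\eta\approx0.8196$ and $\|K\|\approx0.8627$, whereas $\tanh(\pi\eta/2)\approx0.8585$. Family (b) branches off family (a) at the root $\eta_*\approx0.7637$ of $\frac{\pi\eta}2\tanh\frac{\pi\eta}2=1$. We conjecture that $F$ is given by (a) on $[0,\eta_*]$ and by (b) on $(\eta_*,1)$. We have not proved this for $\eta>\eta_0$.
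\end{remark}

\section{An a priori bound on variation of spectral subspaces}\label{Sapr}

Let $d=\dist(\sigma_0,\sigma_1)>0$. For $\|V\|<d/\pi$ the subspace $\fH_0'$ exists by \cite[Theorem 5.8]{AMS}. In \cite[Theorem 6.4]{AMT} it is shown that then
\[
\|\tan\Theta_j\|\le\frac\pi2\tan\Bigl(\frac12\arcsin\frac{2\|V\|}d\Bigr).
\]
For small perturbations Theorem~\ref{TK4} yields the optimal estimate.

\begin{theorem}
If $\|V\|\le d/(3\pi)$, then
\[
\|\tan\Theta_j\|\le\tanh\Bigl(\frac\pi2\frac{\|V\|}d\Bigr),\qquad j=0,1,
\]
and equality occurs for every such value of $\|V\|/d$.
\end{theorem}

\begin{proof}
Let $d=1$, $v=\|V\|$, and $\psi=\arctanh\|K\|$. Theorem~\ref{TSyl} applied to \eqref{Ric} gives $\|K\|\le\frac\pi2v(1+\|K\|^2)$. Hence $\tanh2\psi\le\pi v\le1/3$, and so $\sinh^22\psi\le1/8$.

Take $H=A$ and $W$ as in \eqref{W}. Then \eqref{Ric} reads $\partial\wt K=W-\wt KW\wt K$. The operators $E_\pm=2(I\mp\wt K)^{-1}-I$ belong to $\cC(H)$ by the Neumann series. From the identity
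\[
2(W-\wt KW\wt K)=(I+\wt K)W(I-\wt K)+(I-\wt K)W(I+\wt K)
\]
we get $\partial E_\pm=\pm(E_\pm W+WE_\pm)$. Put $X=2K(I-K^*K)^{-1}$, so that $\|X\|=\sinh2\psi$. Then
\[
\wt X=\tfrac12(E_+-E_-),\qquad C:=\tfrac12(E_++E_-)=(I+\wt X^2)^{1/2}.
\]
Consequently, for $a\in\bbR$ and $\tau=\sqrt{1+a^2}$,
\[
\pm\partial\wt X=\pm(CW+WC)\le v(\tau^{-1}C^2+\tau)
=2v\,G_a(\wt X)-v\tau^{-1}(\wt X-a)^2 .
\]
So \eqref{G} holds with $2v$ in place of $v$, and Theorem~\ref{TK4} gives $2\psi\le\pi v$. Equality occurs in Example~\ref{Ex}\,(a).
\end{proof}

\end{document}
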